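\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbk}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mpp}{\mathfrak{p}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\al}{\alpha}
\newcommand{\vf}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}

\title{What do higher Whitehead products detect?}
\author{Claude}
\date{Autonomous unpublished manuscript}

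\begin{document}
\maketitle

\begin{abstract}
Flynn-Connolly, Moreno-Fern\'andez and Muro asked whether a formal space with
Koszul homotopy Lie algebra can fail to be coformal although all its higher
Whitehead products vanish. We show that it can. There are closed simply
connected manifolds with these properties in every dimension at least $6$, and
in no lower dimension. The products vanish over every field of characteristic
zero, and the first obstruction to coformality can have any prescribed arity.
We also determine exactly when the higher Whitehead products of a punctured
Koszul manifold vanish. Finally, we give rationally elliptic examples.
\end{abstract}

\section{Introduction}

The starting point of this work is a question from paper \cite{FMM} by
O.~Flynn-Connolly, J.~M.~Moreno-Fern\'andez and F.~Muro.

A space is called \emph{Koszul} if it is both formal and coformal.
A.~Berglund \cite{Berglund} proved that this happens if and only if the space
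is formal and has Koszul cohomology, and also if and only if it is coformal and
has a Koszul homotopy Lie algebra. One may try to cross the hypotheses.
According to \cite[Proposition 4.5]{FMM}, a coformal space with Koszul
cohomology need not be formal, even if all its Massey products vanish. The dual
question is left open there:

\begin{quote}
\emph{Is there a formal space with Koszul homotopy Lie algebra and vanishing
higher Whitehead products which is not coformal?}
\end{quote}

We answer it in the following form.

\begin{thm}\label{thm:main}
For all integers $n\ge 3$ and $D\ge 2n$, there is a closed simply connected
smooth $D$-manifold $X$ with these properties.
\begin{enumerate}
\item $X$ is formal, and its homotopy Lie algebra is Koszul.
\item $X$ is not coformal. It has a minimal model without terms of word length
$3,\dots,n-1$ in the differential, but none without terms of word length
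$3,\dots,n$.
\item Over every field of characteristic zero, every higher Whitehead product
which is defined contains zero. Moreover, the product of any pairwise commuting
classes is defined.
\end{enumerate}
On the other hand, a closed simply connected manifold of dimension at most $5$
with vanishing higher Whitehead products is coformal.
\end{thm}

The examples are connected sums. They come from a statement about the
complement $M^\circ$ of a point in a closed manifold $M$.

\begin{thm}\label{thm:punctured}
Let $M$ be a closed simply connected Koszul manifold of rational cup length
$n\ge3$. Then $M^\circ$ is formal, has a Koszul homotopy Lie algebra, and is
not coformal. All rational higher Whitehead products of $M^\circ$ vanish if and
only if the ordinary Whitehead product is not identically zero on
$\pi_{\mathrm{odd}}(M)\otimes\Q$.
\end{thm}

The mechanism is as follows. A higher Whitehead product only involves the
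subalgebra $\mb$ generated by its arguments. Realizing the inclusion of $\mb$
by a map of spaces is a Maurer--Cartan problem, with obstructions in the
cohomology of $\mb$. In our examples, the first obstruction has cohomological
degree $n$. Poincar\'e duality then shows that $\mb$ has homological dimension
less than $n$.

Section \ref{sec:prereq} collects the prerequisites. In Section
\ref{sec:conv}, we derive a vanishing criterion. Section \ref{sec:koszul}
describes the homotopy Lie algebras of punctured Koszul manifolds and of their
connected sums. Both theorems are proved in Section \ref{sec:proofs}, and the
elliptic examples are given in Section \ref{sec:elliptic}.

\subsubsection*{Related work on this subject}

Higher Whitehead products were introduced by G.~Porter \cite{Porter}, and
P.~Andrews and M.~Arkowitz \cite{AA} expressed them in terms of minimal models.
U.~Buijs and J.~M.~Moreno-Fern\'andez \cite{BM} used them to give criteria for
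the non-formality of dg Lie algebras. Obstruction theories of the kind used in
Section \ref{sec:conv} go back to S.~Halperin and J.~Stasheff \cite{HS}.

The main external input of our proof is the theorem of S.~Halperin and
J.-M.~Lemaire \cite{HL} on the top cell of a Poincar\'e complex. Lemma
\ref{lem:serre} is a Lie version of Serre's argument for subgroups of finite
index, and Proposition \ref{prop:strebel} is a Lie version of R.~Strebel's
theorem \cite{Strebel} on subgroups of Poincar\'e duality groups. The
coformality of manifolds of low dimension, recalled in Lemma \ref{lem:low}, is
in the spirit of \cite{NM}.

\subsubsection*{Notation and conventions}

Spaces are simply connected and of finite rational type, and $\bbk$ is a field
of characteristic zero. Lie algebras are graded, of finite type, and
concentrated in positive degrees. Their subalgebras and modules are graded. We
write $\mh_\ev$ for the even part of $\mh$, $U\mh$ for its enveloping algebra,
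and $C^*(\mh)$ for its Chevalley--Eilenberg algebra. The symbol $\LL$ denotes a
free Lie algebra, and $*$ denotes the free product.

We set $\pi(X)=\pi_*(\Omega X)\otimes\Q$. Thus $\pi(X)_\ev$ corresponds to
$\pi_{\mathrm{odd}}(X)\otimes\Q$. Standard facts on Sullivan and Quillen models
can be found in \cite{FHT}.

\section{Prerequisites on minimal models}\label{sec:prereq}

Let $(\La V,d)$ be a minimal Sullivan model of $X$, and let $L=\pi(X)$. Write
$d=d_2+d_3+\cdots$ with $d_j(V)\subset\La^jV$. Then $V$ is dual to the
suspension of $L$, and $(\La V,d_2)=C^*(L)$. The maps $d_j$ are dual to the
brackets $\ell_j$ of a minimal $L_\infty$-structure on $L$. The space $X$ is
\emph{coformal} if $C^*(L)$ is a model of $X$.

\begin{defi}
We say that $X$ is \emph{coformal below arity $n$} if it has a minimal model
with $d_3=\dots=d_{n-1}=0$.
\end{defi}

For $n=3$ this condition is empty. When we work over $\bbk$, we extend scalars
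in $\La V$ and $L$ without changing the notation.

\subsection{Higher Whitehead products}

Let $k\ge3$, and let $\al_1,\dots,\al_k\in L$ be homogeneous. Put
\[
A=H^*\big(S^{|\al_1|+1}\times\dots\times S^{|\al_k|+1};\bbk\big).
\]
Let $t_1,\dots,t_k$ be the standard generators of $A$, and let
$\tau=t_1\cdots t_k$. The map $A\to A/(\tau)$, with zero differentials, is a
model of the inclusion of the fat wedge into the product of spheres.

A morphism $\psi$ from $\La V$ to $A$ or $A/(\tau)$ has \emph{axes}
$\al_1,\dots,\al_k$ if the coefficient of $t_i$ in $\psi(v)$ is
$\langle v,\al_i\rangle$ for all $v\in V$. A \emph{defining system} is a
morphism of dg algebras $\La V\to A/(\tau)$ with these axes. Lift it to a
morphism of graded algebras $\tilde\psi\colon\La V\to A$. Then
\[
\tilde\psi(dv)=\langle v,w\rangle\,\tau,\qquad v\in V,
\]
for a unique $w\in L$, which does not depend on the lift. The set of all these
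$w$ is the higher Whitehead product $[\al_1,\dots,\al_k]$. For $\bbk=\Q$, it
agrees up to sign with Porter's product in the rationalization of $X$;
cf.\ \cite{AA}.

The product is \emph{defined} if it is non-empty. As usual, we say that the
higher Whitehead products \emph{vanish} if every defined product contains zero.
Two facts follow at once from the definition.
\begin{itemize}
\item The product contains zero if and only if there is a morphism of dg
algebras $\La V\to A$ with axes $\al_1,\dots,\al_k$.
\item If the product is defined, then $[\al_i,\al_j]=0$ for $i\ne j$. Indeed,
the coefficient of $t_it_j$ in $\psi(dv)$ is
$\pm\langle v,[\al_i,\al_j]\rangle$.
\end{itemize}
We say that the products \emph{vanish strongly} if $[\al_1,\dots,\al_k]$
contains zero whenever $[\al_i,\al_j]=0$ for all $i\ne j$. This is property (3)
in Theorem \ref{thm:main}.

\subsection{Homological dimension and the Koszul property}

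For a Lie algebra $\mh$, put $\hd\mh=\sup\{j\mid H_j(\mh;\bbk)\neq0\}$. Since
$U\mh$ is connected, this is the length of the minimal free resolution of
$\bbk$. Hence homology and cohomology with any coefficients vanish in degrees
greater than $\hd\mh$.

If $\mb\subset\mh$ is a subalgebra, then $U\mh$ is free over $U\mb$. Therefore
$\hd\mb\le\hd\mh$, and
\begin{equation}\label{shapiro}
H_j(\mb;\bbk)\cong H_j\big(\mh;\,U\mh\otimes_{U\mb}\bbk\big).
\end{equation}

\begin{lem}\label{lem:serre}
If $\dim\mb<\infty$ and $\hd\mb<\infty$, then $\hd\mb\le\dim\mb_\ev$.
\end{lem}

\begin{proof}
Put $g=\hd\mb$ and $W=U\mb\otimes_{U\mb_\ev}\bbk$. The module $W$ is finite
dimensional by the Poincar\'e--Birkhoff--Witt theorem. So its top degree
contains a trivial submodule. The functor $H_g(\mb;-)$ is left exact. Thus the
non-zero space $H_g(\mb;\bbk)$ embeds, up to a shift, into
$H_g(\mb;W)\cong H_g(\mb_\ev;\bbk)$. This forces $g\le\dim\mb_\ev$.
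\end{proof}

A Lie algebra $\mh$ is \emph{Koszul} if it has an additional grading by
positive weights such that $H_j(\mh;\bbk)$ is concentrated in weight $j$ for
every $j$.

For a free product of Lie algebras $\mh_i$ and a module $W$ over it, we have
\begin{equation}\label{free-prod}
H_j\big({*}_i\,\mh_i;W\big)\cong\bigoplus_iH_j(\mh_i;W),\qquad j\ge2.
\end{equation}
For $W=\bbk$, this also holds for $j=1$. In particular, a free product of
Koszul Lie algebras is Koszul.

\section{The convolution algebra and a vanishing criterion}\label{sec:conv}

Let $\mb$ be a Lie algebra, with $C^*(\mb)=(\La Z,d)$. A morphism
$(\La V,d)\to C^*(\mb)$ is the same as an $\infty$-morphism from $\mb$ to
$(L,\ell_2,\ell_3,\dots)$. Such morphisms are the Maurer--Cartan elements of a
convolution $L_\infty$-algebra, which is complete for the filtration by arity
\cite[Section 2.1]{DHR}. We solve the Maurer--Cartan equation one arity at a
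time. To avoid signs, we write it in terms of Sullivan algebras, where the
convolution algebra is $\prod_{j\ge1}\Hom(V,\La^jZ)$.

\begin{prop}\label{prop:realize}
Let $X$ be coformal below arity $n\ge3$, and let $\iota\colon\mb\to L$ be a
homomorphism of Lie algebras over $\bbk$. If $\hd\mb<n$, then there is a
morphism of dg algebras $(\La V,d)\to C^*(\mb)$ whose linear part is dual
to~$\iota$.
\end{prop}

\begin{proof}
Let $\vf_1\colon(\La V,d_2)\to(\La Z,d)$ be the morphism dual to $\iota$.
Extend each $\eta\in\Hom(V,\La^jZ)$ to a $\vf_1$-derivation, and set
\[
\delta\eta=d\eta-(-1)^{|\eta|}\eta\, d_2\ \in\ \Hom(V,\La^{j+1}Z).
\]
This is the Chevalley--Eilenberg complex of $\mb$ with coefficients in $L$,
with $j$ as the cohomological degree. So it is exact for $j\ge n$.

Let $\vf\colon\La V\to\La Z$ be a morphism of graded algebras with linear part
$\vf_1$. Its curvature $\kappa=d\vf-\vf d$ is a $\vf$-derivation of degree $1$,
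and
\begin{equation}\label{bianchi}
d\kappa+\kappa d=0.
\end{equation}
For $\vf=\vf_1$, we have $\kappa=-\vf_1(d_n+d_{n+1}+\cdots)$ on $V$. Hence
$\kappa(V)\subset\La^{\ge n}Z$.

Suppose that $\kappa(V)\subset\La^{\ge j}Z$ for some $j\ge n$. Let $\kappa_j$
be the component of $\kappa|_V$ of word length $j$. Evaluating \eqref{bianchi}
on $V$ and taking the component of word length $j+1$, we get
$\delta\kappa_j=0$. So $\kappa_j=\delta\eta$ for some
$\eta\colon V\to\La^{j-1}Z$ of degree zero.

Replace $\vf|_V$ by $\vf|_V-\eta$. Since $j-1\ge2$, the linear part is
unchanged. The curvature changes on $V$ by $-\delta\eta$, plus terms of word
length at least $j+1$. Thus the new curvature maps $V$ into $\La^{\ge j+1}Z$.

Word length is bounded in each degree of $\La Z$. So the process converges to a
morphism with zero curvature.
\end{proof}

\begin{cor}\label{cor:coformal}
If $X$ is coformal below arity $n+1$ and $\hd L\le n$, then $X$ is coformal.
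\end{cor}

\begin{proof}
Apply Proposition \ref{prop:realize} to the identity of $L$. The resulting
morphism has invertible linear part, so it is an isomorphism.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $X$ be coformal below arity $n\ge3$.
\begin{enumerate}
\item Suppose that $\hd L<\infty$ and that, over $\bbk$, every abelian
subalgebra of $L_\ev$ has dimension less than $n$. Then the higher Whitehead
products of $X$ vanish strongly over $\bbk$.
\item Suppose that $X$ has rational category less than $n$. Let
$\al_1,\dots,\al_n$ be a homogeneous basis of an abelian subalgebra of $L_\ev$
over $\Q$. Then $[\al_1,\dots,\al_n]$ is defined and does not contain zero.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\al_1,\dots,\al_k$ commute pairwise. They define a homomorphism
\[
\mpp=\LL(a_1)\times\dots\times\LL(a_k)\longrightarrow L,
\qquad a_i\mapsto\al_i .
\]
Let $\mb$ be its image. The algebra $\LL(a_i)$ is spanned by $a_i$ and
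$[a_i,a_i]$, and $\mpp_\ev$ is abelian. So $\mb$ is finite dimensional and
$\mb_\ev$ is abelian. Since $\hd\mb\le\hd L<\infty$, Lemma \ref{lem:serre}
gives $\hd\mb\le\dim\mb_\ev<n$.

Now Proposition \ref{prop:realize} gives the first arrow in
\[
(\La V,d)\longrightarrow C^*(\mb)\longrightarrow C^*(\mpp)\longrightarrow A .
\]
The last arrow is the standard map from the minimal model of a product of
spheres to its cohomology. The composite has axes $\al_1,\dots,\al_k$. Hence
the product contains zero.

(2) Here $A=\La(t_1,\dots,t_n)$ is the Chevalley--Eilenberg algebra of the
given subalgebra. The inclusion of this subalgebra gives a morphism
$(\La V,d_2)\to A$. Its composite with $A\to A/(\tau)$ kills $\La^{\ge n}V$, so
this composite commutes with $d$. Thus it is a defining system.

If the product contained zero, we would have a morphism $(\La V,d)\to A$ with
linearly independent axes. Such a morphism is surjective. By the Mapping
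Theorem of F\'elix and Halperin \cite[\S 29]{FHT}, a surjection of minimal
Sullivan algebras cannot increase the category. But $A$ has category $n$, a
contradiction.
\end{proof}

\section{Removing a point from a Koszul manifold destroys coformality}
\label{sec:koszul}

We will use the following theorem.

\begin{thm}[{Halperin--Lemaire \cite[Theorems 1.1 and 5.1]{HL}}]\label{thm:HL}
Let $Y$ be a closed simply connected manifold whose rational cohomology algebra
is not generated by one element. Let $\phi\in\pi(Y^\circ)$ be the attaching
class of the top cell. Then $\pi(Y^\circ)\to\pi(Y)$ is surjective. Its kernel
$I$ is the ideal generated by $\phi$ and is a free Lie algebra. The
$U\pi(Y)$-module $I/[I,I]$ is free on $\phi$.
\end{thm}

Let $M$ be a closed simply connected Koszul manifold of cup length $n\ge3$. Put
$R=H^*(M;\Q)$ and $\mg=\pi(M)$. By \cite{Berglund}, $R=\bigoplus_jR_j$ is a
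Koszul algebra, $\mg$ is its Koszul dual Lie algebra, and $R_j=H^j(\mg;\Q)$. In
particular, $\hd\mg=n$.

The space $R_n$ is annihilated by the augmentation ideal $R^+$. So it is
spanned by the fundamental class, and the pairing
\begin{equation}\label{pairing}
R_1\times R_{n-1}\longrightarrow R_n
\end{equation}
is perfect. A finite dimensional quadratic algebra with one generator has cup
length $1$. Hence Theorem \ref{thm:HL} applies to $M$.

Since $M$ is formal, its minimal Quillen model is
\[
\cL=\big(\LL(E_1\oplus\dots\oplus E_n),\pa\big),
\]
where $E_j$ is the desuspended dual of $R_j$ and $\pa$ is dual to the product
of $R$. The subalgebra $\cL^\circ=\LL(E_1\oplus\dots\oplus E_{n-1})$ is a model
of $M^\circ$. For a suitable generator $e$ of $E_n$, the cycle $\pa e$
represents the attaching class $\phi$. To see this, extend a minimal model of
$M^\circ$ by one generator for the top cell, and use the uniqueness of minimal
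models.

Let $M'$ be a second Koszul manifold of the same dimension and the same cup
length. We mark the corresponding objects by a prime.

\begin{prop}\label{prop:structure}
Let $X$ be $M^\circ$ or $M\#M'$. Then
\begin{equation}\label{L}
\pi(M^\circ)\cong\mg*\LL(\phi),\qquad
\pi(M\#M')\cong\mg*\mg'*\LL(\phi).
\end{equation}
The Lie algebra $L=\pi(X)$ is Koszul, and $\hd L=n$. The space $X$ is formal.
It is coformal below arity $n$, but not below arity $n+1$.
\end{prop}

\begin{proof}
We have $(M\#M')^\circ\simeq M^\circ\vee M'^\circ$, and the top cell is
attached along $\phi+\phi'$. So $M\#M'$ has the model
\[
\cL^\circ*\cL'^\circ*\LL(u),\qquad\pa u=\pa e+\pa e'.
\]
Both this model and $\cL^\circ$ have purely quadratic differentials. Hence $X$
is formal.

Introduce an auxiliary degree $\sigma$ by placing $E_j$ and $E_j'$ in degree
$j-1$ and $u$ in degree $n-1$. The differential lowers $\sigma$ by one. Since
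$n\ge3$, the model $\cL^\circ$ contains $E_1$ and $E_2$. So its homology in
$\sigma$-degree zero is
\[
\LL(E_1)/(\pa E_2)=\mg.
\]
This gives a section of $\pi(M^\circ)\to\mg$, and hence a homomorphism
$\mg*\LL(\phi)\to\pi(M^\circ)$ over $\mg$.

Let $J$ be the kernel of $\mg*\LL(\phi)\to\mg$. It is generated, as a Lie
algebra, by $U\mg\cdot\phi$. Thus we have maps
\[
\LL(U\mg\otimes\Q\phi)\longrightarrow J\longrightarrow I,
\]
the first of which is surjective. The composite is an isomorphism by Theorem
\ref{thm:HL}. So $J\cong I$, which proves the first formula in \eqref{L}.

It follows that $\pi(M^\circ\vee M'^\circ)=\mg*\mg'*\LL(\phi,\phi')$. By
Theorem \ref{thm:HL}, $\pi(M\#M')$ is the quotient of this algebra by the ideal
generated by $\phi+\phi'$. This is the second formula. Give $\phi$ weight one.
Then \eqref{free-prod} shows that $L$ is Koszul and that $\hd L=n$.

The class $\phi$ has $\sigma$-degree $n-2$. So $L$ is concentrated in
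$\sigma$-degrees divisible by $n-2$. Transfer the structure of the Quillen
model to $L$ along a $\sigma$-homogeneous contraction \cite[Section 10.3]{LV}.
The bracket $\ell_k$ involves $k-2$ copies of the homotopy, so it raises
$\sigma$ by $k-2$. Therefore $\ell_k=0$ for $2<k<n$, and $X$ is coformal below
arity $n$.

Finally, \eqref{free-prod} and \eqref{L} give
\[
\dim H^*(L;\Q)=\dim H^*(X;\Q)+2
\]
in both cases. So $X$ is not coformal. By Corollary \ref{cor:coformal}, it is
not coformal below arity $n+1$.
\end{proof}

The next proposition says that a subalgebra of $L$ can have the maximal
homological dimension only if it contains the even part of $\mg$ or of $\mg'$.

\begin{prop}\label{prop:strebel}
Let $L$ be one of the Lie algebras \eqref{L}, with scalars extended to $\bbk$.
Let $\mb\subset L$ be a subalgebra which does not contain $\mg_\ev$. In the
second case, assume also that $\mb$ does not contain $\mg'_\ev$. Then
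$\hd\mb<n$.
\end{prop}

\begin{proof}
Since $\hd\mb\le n$, we need to show that $H_n(\mb;\bbk)=0$. Put
$W=UL\otimes_{U\mb}\bbk$. By \eqref{shapiro} and \eqref{free-prod}, the space
$H_n(\mb;\bbk)$ is $H_n(\mg;W)$ in the first case, and
$H_n(\mg;W)\oplus H_n(\mg';W)$ in the second. It suffices to treat $\mg$.

The Koszul resolution of the trivial $\mg$-module shows that $H_n(\mg;W)$ is
the kernel of the map
\[
R_n^*\otimes W\longrightarrow R_{n-1}^*\otimes W.
\]
This map is the dual of \eqref{pairing}, followed by the action of the
generators of $\mg$ on $W$. As \eqref{pairing} is perfect, the kernel is the
space $W^{\mg}$ of invariants, up to a shift.

Choose a homogeneous $x\in\mg_\ev$ outside $\mb$. For the
Poincar\'e--Birkhoff--Witt filtration, the associated graded of $W$ is the free
graded commutative algebra on $L/\mb$. There $x$ acts as multiplication by a
non-zero even generator, which is injective. Hence $x$ acts injectively on $W$,
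and $W^{\mg}=0$.
\end{proof}

\begin{cor}\label{cor:vanish}
If $\mg_\ev$ is not abelian, then the higher Whitehead products of $M^\circ$
vanish strongly over every $\bbk$. If $\mg'_\ev$ is not abelian either, then
the same holds for $M\#M'$.
\end{cor}

\begin{proof}
An abelian subalgebra $\mb\subset L_\ev$ satisfies the hypothesis of
Proposition \ref{prop:strebel}. So $\dim\mb=\hd\mb<n$. Now apply Proposition
\ref{prop:structure} and Theorem \ref{thm:criterion}(1).
\end{proof}

\section{Higher Whitehead products do not detect coformality}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:punctured}}

The first assertion is part of Proposition \ref{prop:structure}. If $\mg_\ev$
is not abelian, the products vanish by Corollary \ref{cor:vanish}.

Assume that $\mg_\ev$ is abelian. Then $\dim\mg_\ev=\hd\mg_\ev\le n$. Every
non-zero homogeneous odd element $\xi\in\mg$ has $[\xi,\xi]\ne0$, since
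otherwise $\Q\xi$ would be a subalgebra of infinite homological dimension. So
the degrees of the odd elements are bounded, and $\mg$ is finite dimensional.
Lemma \ref{lem:serre} now gives $\dim\mg_\ev=n$.

The space $M^\circ$ is formal with cohomology $R/R_n$. So its rational category
equals its cup length, which is $n-1$. By Theorem \ref{thm:criterion}(2), the
product of a homogeneous basis of $\mg_\ev$ is defined and does not contain
zero. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We begin with low dimensions.

\begin{lem}\label{lem:low}
A closed simply connected manifold $Y$ of dimension at most $5$ is coformal,
unless it has the rational homotopy type of $\mathbb{CP}^2$. In that case, it
has a triple Whitehead product which is defined and does not contain zero.
\end{lem}

\begin{proof}
Suppose that the cohomology is not generated by one element. The reduced
homology of $Y^\circ$ lies in degrees $2$ and $3$. So $Y^\circ$ has a Quillen
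model $\LL(E)$ with zero differential, and $Y$ has the model
$\LL(E\oplus\Q e)$ with $\pa e=\phi$. By Theorem \ref{thm:HL}, the projection
of this model to $\LL(E)/(\phi)$ is a quasi-isomorphism. Hence $Y$ is coformal.

In the remaining cases, $Y$ is rationally a point, a sphere or
$\mathbb{CP}^2$. The first two are coformal. The last has the model $\La(x,y)$
with $dy=x^3$. For $\al$ dual to $x$, the only defining system of
$[\al,\al,\al]$ sends $x$ to $t_1+t_2+t_3$, and $(t_1+t_2+t_3)^3=6\tau\neq0$.
\end{proof}

This proves the last assertion of Theorem \ref{thm:main}.

Now let $N=(S^2\times S^2)\#(S^2\times S^2)$. Its Quillen model has generators
$a_1,b_1,a_2,b_2$ of degree $1$ and a generator $e$ with
$\pa e=[a_1,b_1]+[a_2,b_2]$. So $N$ is formal. It is coformal by Lemma
\ref{lem:low}, and
\[
\pi(N)=\LL(a_1,b_1,a_2,b_2)\big/\big([a_1,b_1]+[a_2,b_2]\big).
\]
Setting $b_1=b_2=0$ maps $\pi(N)$ onto $\LL(a_1,a_2)$. In the enveloping
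algebra of the latter,
\[
\big[[a_1,a_1],[a_2,a_2]\big]=4\,(a_1^2a_2^2-a_2^2a_1^2)\ne0.
\]
Thus $\pi(N)_\ev$ is not abelian.

Products of Koszul spaces are Koszul. Hence
\[
M=N\times(S^2)^{n-3}\times S^{D-2n+2}
\]
is a Koszul manifold of dimension $D$ and cup length $n$, and $\pi(M)_\ev$ is
not abelian. Set $X=M\#M$. Properties (1) and (2) follow from Proposition
\ref{prop:structure}. Property (3) follows from Corollary \ref{cor:vanish}.
\qed

\begin{remark}
For this $X$, the algebra $\mg_\ev$ is infinite dimensional. So Propositions
\ref{prop:realize} and \ref{prop:strebel} give more than was claimed: the
inclusion of \emph{every} finite dimensional subalgebra $\mb\subset\pi(X)$ is
induced by a morphism from the minimal model of $X$ to $C^*(\mb)$.
\end{remark}

\begin{remark}
It is suggested in \cite{FMM} to look for a Lie analogue of the determinant
Massey products defined there. The following operation detects our examples.
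Let $M$ be a Koszul manifold of cup length at least $3$, and let
$\iota\colon\mg\to\pi(Y)$ be a homomorphism. Consider all rational maps
$M^\circ\to Y$ which induce $\iota$ on the factor $\mg$ of \eqref{L}, and take
the set of images of $\phi$. When $M$ is a product of spheres, this is Porter's
product. When $Y$ is coformal, it contains zero.

Take $Y=M\#M'$, and let $\iota$ and $\iota'$ be the inclusions of $\mg$ and
$\mg'$. Both operations are defined. If both contained zero, then \eqref{L}
would give a rational equivalence $M\vee M'\vee S^{D-1}\to M\#M'$, where
$D=\dim M$. Homology shows that this is impossible.
\end{remark}

\section{Elliptic spaces also give examples}\label{sec:elliptic}

The spaces constructed so far have infinite dimensional rational homotopy. This
is not necessary.

\begin{example}
Let $m\ge3$. Consider the minimal Sullivan algebra with closed generators
$a_1,\dots,a_m$ of degree $3$, $b_1,\dots,b_m$ of degree $5$, $x_1$ of degree
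$4$ and $x_2$ of degree $4m$, and with two more generators satisfying
\[
dy_1=x_1^2+\omega,\qquad dy_2=x_2^2+\omega^m,\qquad
\omega=\sum_{i=1}^m a_ib_i.
\]
Let $X$ be its realization. The two relations are monic in $x_1$ and $x_2$, so
they form a regular sequence. Hence $X$ is formal and elliptic. With
$B=\La(a_i,b_i)[x_1]/(x_1^2+\omega)$, we have
\[
H^*(X)=B[x_2]/(x_2^2+\omega^m),\qquad H^*(L)=B[x_2]/(x_2^2).
\]

Give $y_1,y_2$ weight two and the other generators weight one. The formula for
$H^*(L)$ shows that $L$ is Koszul and that $\hd L<\infty$.

The algebra $H^*(L)$ has an indecomposable element of degree $4m$ with square
zero. An indecomposable element of $H^{4m}(X)$ has the form $cx_2+z$, with
$c\ne0$ and $z\in B$. Its square is $2czx_2+(z^2-c^2\omega^m)$. If this
vanished, we would get $z=0$ and then $\omega^m=0$, which is false. So $X$ is
not coformal.

On the other hand, $X$ is coformal below arity $2m$. The algebra $L_\ev$ is the
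product of a Heisenberg algebra of dimension $2m+1$ and a line. Over any
$\bbk$, its abelian subalgebras have dimension at most $m+2<2m$. By Theorem
\ref{thm:criterion}(1), the higher Whitehead products of $X$ vanish strongly
over every $\bbk$.
\end{example}

Over $\Q$, one can even arrange that no higher Whitehead product contains a
non-zero element.

\begin{example}
The flag manifold $SU(3)/T^2$ has the classical minimal model $\La(x,y,u,w)$,
where $|x|=|y|=2$ and
\[
du=x^2+xy+y^2,\qquad dw=x^2y+xy^2.
\]
It is formal, since the two relations form a regular sequence. We have
\[
H^*(L)=\Q[x,y]/(x^2+xy+y^2)\otimes\La(w).
\]
So $L$ is Koszul, with $u$ in weight two and $x,y,w$ in weight one. As $H^*(L)$
is infinite dimensional, the manifold is not coformal.

For degree reasons, a higher product can contain a non-zero element only if it
has three arguments, all in $\pi_2$. Its value is then the polarization of the
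cubic $dw$. If the product is defined, its arguments are pairwise orthogonal
for the positive definite binary form $du$. So one of them is zero, and the
product equals $\{0\}$.

This argument depends on the field. Over $\mathbb{C}$, the product
$[\al,\al,\al]$ of a non-zero isotropic vector is defined and does not contain
zero.
\end{example}

\end{document}
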